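\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\tikzset{vx/.style={draw,circle,inner sep=1pt,minimum size=7mm},
blob/.style={draw,rounded corners,minimum height=8mm}}

\title{Even subgraphs and directed cuts in cubic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochst\"attler conjectured that every 3-edge-connected digraph can be made strongly connected by contracting an even subgraph. Knauer and Valicov refuted this with a cubic digraph on 122 vertices. We give a simpler proof, in which their two constructions are replaced by one gluing operation, analysed by counting nine arcs in two ways. It yields a counterexample on 78 vertices, which answers a question of theirs.
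\end{abstract}

\section{Introduction}
We start from two conjectures on digraphs, the second of which grew out of the first. A set of vertices is \emph{acyclic} if it spans no directed cycle.

\begin{conjecture}[Neumann-Lara 1985~\cite{NL85}]\label{conj:NL}
The vertices of any orientation of a simple planar graph can be split into two acyclic sets.
\end{conjecture}

Li and Mohar~\cite{LM17} proved this for orientations without directed triangles, and Knauer and Valicov~\cite{KV} checked it by computer up to 26 vertices. It is still listed as open in~\cite{DPV}.

Planar duality leads to a statement that also makes sense outside the plane. An \emph{even subgraph} of a digraph $D=(V,A)$ is a set $E\subseteq A$ in which every vertex has even degree, and $D/E$ is the result of contracting all arcs of $E$. Degrees, cycles and all forms of connectivity except strong connectivity refer to the underlying undirected graph.

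\begin{conjecture}[Hochst\"attler 2017~\cite{H17}]\label{conj:H}
Each 3-edge-connected digraph $D$ has an even subgraph $E$ for which $D/E$ is strongly connected.
\end{conjecture}

Conjecture~\ref{conj:NL} is equivalent to the planar case of Conjecture~\ref{conj:H}; see~\cite{AHW,S18} for the surrounding flow theory. In general Conjecture~\ref{conj:H} is false. Knauer and Valicov~\cite[Proposition~3]{KV} found a 3-connected, cubic counterexample on 122 vertices, and asked whether a smaller one exists. They start from a partial orientation of the Petersen graph in which the two perfect matchings through a certain arc are directed cuts. A first construction inserts three copies of it into a cube, so that every perfect matching contains a directed cut. A second construction, with its own case analysis, passes from perfect matchings to complements of even subgraphs by replacing fifteen vertices with a seven-vertex gadget. We know of no other proof and no smaller counterexample, although we have not seen the full text of~\cite{S18}.

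Here one operation does the work of both constructions. It creates only sources and sinks, and this reduces its analysis to a double count. We work with even subgraphs throughout and obtain counterexamples on $78,82,\dots,122,\dots$ vertices, see Proposition~\ref{prop:main}.

The two directed cuts in the Petersen graph are taken from~\cite{KV}, as is the idea of replacing a vertex to force an even subgraph through it. Making three forced edges meet in a vertex goes back to Tutte~\cite{T46}. Without directions our operation is also familiar: the Horton graph~\cite{BM76} is assembled in this way, and a special case is Meredith's replacement of a cubic vertex by $K_{2,3}$~\cite{M73}. Our contribution is the directed version in Lemma~\ref{lem:good} and its use for both purposes.

\bigskip

Section~\ref{sec:gluing} describes the operation, and Section~\ref{sec:counter} applies it to the Petersen graph. Section~\ref{sec:concl} contains some closing remarks.

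\section{Gluing three cubic digraphs}\label{sec:gluing}
Our digraphs have no loops but may have parallel arcs. For a nonempty proper subset $X$ of the vertices, the \emph{cut} $\delta(X)$ consists of the arcs with exactly one end in $X$. It is \emph{directed} if these arcs all leave $X$ or all enter $X$. Call an even subgraph \emph{good} if it meets every directed cut. A directed cut disjoint from $E$ is still a directed cut in $D/E$. Hence, to refute Conjecture~\ref{conj:H}, it suffices to find a 3-edge-connected digraph without a good subgraph.

In a cubic digraph, an even subgraph contains zero or two of the arcs at each vertex. In the latter case it \emph{covers} the vertex. The arcs at a source or a sink form a directed cut, so a good subgraph covers all sources and sinks.

For $k=1,2,3$ let $D_k=(V_k,A_k)$ be disjoint cubic digraphs and let $z_k\in V_k$. Label the arcs at each $z_k$ by $1,2,3$, and assume that arcs with equal labels either all enter or all leave their respective vertices $z_k$. The \emph{gluing} of $D_1,D_2,D_3$ at $z_1,z_2,z_3$ is obtained as follows. Remove $z_1,z_2,z_3$ but keep their arcs, and for $j=1,2,3$ attach the loose ends of the three arcs labelled $j$ to a new vertex $y_j$; see Figure~\ref{fig:gluing}. The gluing $D$ is cubic, it has $|V_1|+|V_2|+|V_3|$ vertices, and its arc set is $A_1\cup A_2\cup A_3$. By the assumption on the labels, \emph{each $y_j$ is a source or a sink}.

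\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \k in {1,2,3}{
  \node[blob] (D\k) at (2.5*\k,2) {$D_{\k}-z_{\k}$};
  \node[vx] (y\k) at (2.5*\k,0) {$y_{\k}$};}
\foreach \k in {1,2,3}{
  \draw[->] (D\k)--(y1);
  \draw[->] (D\k)--(y2);
  \draw[->] (y3)--(D\k);}
\end{tikzpicture}
\caption{A gluing in which the arcs labelled 1 and 2 entered $z_k$ and the arc labelled 3 left it.}
\label{fig:gluing}
\end{figure}

\begin{lemma}\label{lem:good}
If $E$ is good in $D$, then for $k=1,2,3$ the set $E_k=E\cap A_k$ is good in $D_k$ and covers $z_k$.
\end{lemma}
\begin{proof}
Every vertex of $D_k$ other than $z_k$ has even degree in $E_k$, and hence so does $z_k$. Every directed cut of $D_k$ can be written as $\delta(X)$ with $z_k\notin X$, and is therefore also a directed cut of $D$. Thus $E_k$ is good.

Since $E$ covers $y_1,y_2,y_3$, it contains six of the nine labelled arcs. Each $E_k$ contains at most two of them, so each contains exactly two.
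\end{proof}

\begin{lemma}\label{lem:conn}
If $D_1,D_2,D_3$ are 3-edge-connected, then so is $D$.
\end{lemma}
\begin{proof}
Each $D_k-z_k$ is connected, because each of its components is joined to $z_k$ by at least three arcs. Now delete any two arcs of $D$. Some $A_k$ is untouched, so $y_1,y_2,y_3$ remain connected through $D_k-z_k$. Any other vertex lies in some $D_\ell$, where it is still connected to $z_\ell$. Hence in $D$ it is still connected to some $y_j$.
\end{proof}

The smallest cubic, 3-edge-connected graph consists of two vertices joined by three parallel edges, and these can be directed to match the arcs at any given vertex $z_1$. We call the gluing of $D_1$ at $z_1$ with two such digraphs \emph{padding} $z_1$. It replaces $z_1$ by a copy of $K_{2,3}$, and so adds four vertices.

\section{Counterexamples to Conjecture~\ref{conj:H} from the Petersen graph}\label{sec:counter}
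Let $P$ be the digraph of Figure~\ref{fig:petersen}. It has the ten vertices $u,v,s_i,t_j,m_{ij}$, where $i,j\in\{1,2\}$, and the arcs
\[
u\to v,\qquad u\to s_i\to m_{ij}\to t_j\to v,\qquad m_{11}\to m_{22},\qquad m_{12}\to m_{21}.
\]
It is an orientation of the Petersen graph,\footnote{Assign to $u,v,s_1,s_2,t_1,t_2,m_{11},m_{12},m_{21},m_{22}$ the pairs $12$, $34$, $35$, $45$, $15$, $25$, $24$, $14$, $23$, $13$. Then two vertices are adjacent exactly when their pairs are disjoint.} so it is cubic and 3-edge-connected.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node[vx] (u) at (0,0) {$u$};
\node[vx] (v) at (8,0) {$v$};
\node[vx] (s1) at (1.6,1.1) {$s_1$};
\node[vx] (s2) at (1.6,-1.1) {$s_2$};
\node[vx] (t1) at (6.4,1.1) {$t_1$};
\node[vx] (t2) at (6.4,-1.1) {$t_2$};
\node[vx] (m11) at (4,2.1) {$m_{11}$};
\node[vx] (m22) at (4,0.7) {$m_{22}$};
\node[vx] (m12) at (4,-0.7) {$m_{12}$};
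\node[vx] (m21) at (4,-2.1) {$m_{21}$};
\foreach \a/\b in {u/v,u/s1,u/s2,t1/v,t2/v,m11/m22,m12/m21}
  \draw[->] (\a)--(\b);
\foreach \a/\b in {s1/m12,s2/m21,m11/t1,m22/t2}
  \draw[->,very thick,red] (\a)--(\b);
\foreach \a/\b in {s1/m11,s2/m22,m12/t2,m21/t1}
  \draw[->,very thick,blue,dashed] (\a)--(\b);
\end{tikzpicture}
\caption{The digraph $P$. The thick arcs form the cycle $C$. Together with $(u,v)$, the solid thick arcs form a directed cut, and so do the dashed ones.}
\label{fig:petersen}
\end{figure}

\begin{lemma}\label{lem:petersen}
If $E$ is good in $P$ and covers all four vertices $m_{ij}$, then $(u,v)\in E$.
\end{lemma}
\begin{proof}
Suppose $(u,v)\notin E$. As $u$ is a source and $v$ is a sink, $E$ contains all arcs $(u,s_i)$ and $(t_j,v)$. Consider the 8-cycle
\[
C=s_1\,m_{11}\,t_1\,m_{21}\,s_2\,m_{22}\,t_2\,m_{12}.
\]
Each of $s_1,s_2,t_1,t_2$ is incident with exactly one arc of $E\cap C$, so $|E\cap C|=4$. Each $m_{ij}$ is covered, so it is incident with at least one of these four arcs, and hence with exactly one. Thus $E$ contains one of the two perfect matchings of $C$ and avoids the other. But these matchings, each together with $(u,v)$, are the directed cuts
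\[
\delta(\{u,s_1,s_2,m_{11},m_{22}\})\qquad\text{and}\qquad\delta(\{u,s_1,s_2,m_{12},m_{21}\}).
\]
So $E$ misses a directed cut, a contradiction.
\end{proof}

Let $H$ arise from $P$ by padding the four vertices $m_{ij}$, one after another. It has $10+4\cdot4=26$ vertices. Let $G$ be the gluing of three copies of $H$ at their copies of $v$, where corresponding arcs receive the same label. It has $3\cdot26=78$ vertices.

\begin{proposition}\label{prop:main}
For every integer $r\ge0$ there is a 3-connected, cubic counterexample to Conjecture~\ref{conj:H} on $78+4r$ vertices. In particular, there are counterexamples on $78$ and on $122$ vertices.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:good}, applied once for each padding, a good subgraph of $H$ restricts to a good subgraph of $P$ that covers all $m_{ij}$. By Lemma~\ref{lem:petersen} it contains $(u,v)$. By Lemma~\ref{lem:good} again, a good subgraph of $G$ would therefore contain all three copies of $(u,v)$. These are the three arcs at one vertex of $G$, which would then have odd degree. So $G$ has no good subgraph.

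By Lemma~\ref{lem:good}, this remains true after $r$ further paddings of arbitrary vertices. The resulting digraph has $78+4r$ vertices and is 3-edge-connected by Lemma~\ref{lem:conn}. Being cubic, it is then also simple and 3-connected.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have refuted Conjecture~\ref{conj:H} with one operation, applied five times. Every directed cut used in the proof has three or five arcs. Some cuts with at least five arcs are unavoidable: Kaiser and \v{S}krekovski~\cite{KS} showed that every graph has an even subgraph meeting all minimal cuts of size three or four.

Unlike the two constructions of~\cite{KV} recalled in the introduction, gluing does not preserve planarity. It therefore gives nothing new on Conjecture~\ref{conj:NL}, and we have not reproved the computer results of~\cite{KV}. The double count does, however, also explain their planar gadget. Its four sources and sinks are pairwise non-adjacent and so carry eight arcs of any good subgraph. Its other three vertices account for at most six of these, so the remaining arcs join the gadget to the rest of the graph.

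By the computations in~\cite{KV}, a cubic counterexample to Conjecture~\ref{conj:H} has at least 24 vertices. We make no claim that 78 is best possible. What is the true minimum?

\end{document}
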